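\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{fact}{Fact}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Eq}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\SW}{\mathrm{SW}}

\title{Price Taking in Large Market Games\\ with Arbitrary Convex Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Competitive equilibrium presumes that traders take prices as given. Cole and Tao showed that strategic traders lose little welfare in large auctions and Fisher markets whose demands are gross substitutes. For general exchange economies, known results assume that the reported economy is regular, or restrict the traders' reports. We show that a little uncertainty can replace these assumptions.

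We consider $N$ traders with bounded trades in a fixed number of goods. Utilities and bids are arbitrary continuous convex preferences, supplies and budgets are slightly random, and the mechanism outputs an exact Walrasian equilibrium of the reported economy.
\begin{itemize}
\item Price taking: If the equilibrium is selected by randomly shifted bisection, then at every profile of bids a trader's expected influence on prices is $O(\log^{3/2}N/\sqrt N)$. Truthful bidding is dominant up to this error. In every Nash, Bayes--Nash or coarse correlated equilibrium, each trader comes this close to the utility of her best affordable trade.
\item Convergence: With probability tending to 1, uniformly over all preferences, no set of $o(N)$ traders can noticeably move the set of equilibrium prices. For concave utilities with a well-separated maximum, every strategic equilibrium approaches a competitive equilibrium of the true economy, and the Price of Anarchy tends to 1.
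\end{itemize}
Neither source of randomness can be dropped. In particular, with three goods and random supply alone, one trader among arbitrarily many can move the unique equilibrium price by a constant.
\end{abstract}

\section{Introduction}

Why should a trader in a large market behave as a price taker? The usual answer is that she is too small to move prices. But prices are computed from reported demands. If the reports make market demand nearly flat in some direction, then a tiny change in one of them moves prices a long way. Such reports can be sustained in a Nash equilibrium, and the outcome can then stay far from competitive however many traders there are~\cite{OS90}. So size is not enough, and the question is what must be added to it.

Cole and Tao~\cite{CT16} gave two answers for the Walrasian mechanism, which collects the reports and then clears the market. In auctions with quasi-linear bidders and uncertain supplies, its Price of Anarchy (PoA) tends to 1. The same holds in Fisher markets with homogeneous utilities. Both results require valuations and bids to be gross substitutes, so that prices respond monotonically to changes in the market.

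This paper answers the question for general exchange economies with bounded trades. We allow complements, income effects, non-differentiable demands and multiple equilibria.

\paragraph{Exchange Economies}
The difficulty is that aggregate excess demand can be essentially any continuous function~\cite{Deb74}. The classical remedy is regularity. For fixed smooth preferences and almost all endowments, equilibrium prices vary smoothly with the economy~\cite{Deb70}, and near a regular economy a small trader has little to gain~\cite{RP76}. However, in a game it is the \emph{reported} economy that has to be regular. The traders choose this economy, and they can choose it anew for each market size. What is needed is a bound that holds uniformly over everything they might report.

Uncertain supply does not give such a bound. We construct arbitrarily large economies with three goods and uniformly distributed supply in which the equilibrium is always unique, and yet one trader gains a constant by misreporting.

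\paragraph{Two Sources of Uncertainty}
Our main result is that a uniform bound does hold if, in addition, the traders' budgets receive small independent shocks after the bids are placed. Every exchange economy with bounded trades is brought into this form by a small random perturbation of its endowments. The mechanism can even provide the second kind of shock itself, by a small lottery that wastes no goods.

The two kinds of uncertainty do different jobs. Random budgets force expected demand to obey the law of demand up to a quadratic error, whatever the bids. After a linear change of coordinates, this makes the graph of demand the graph of a Lipschitz map. Random supplies then ensure that all approximate equilibria lie in a bounded expected number of tiny clusters. The topological degree identifies clusters that no small group of traders can empty, and a randomly shifted bisection selects one of them without being swayed by any one bid.

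\paragraph{Roadmap}
Section~\ref{sec:prelim} defines the markets and mechanisms, and Section~\ref{sec:results} states the results. Section~\ref{sec:stable} proves the price taking bound and Section~\ref{sec:conv} proves convergence to competitive equilibrium. The counterexamples are in the appendix.

\subsection{Related Work}

The use of supply uncertainty in large auctions goes back to Swinkels~\cite{Swi01}. It was developed for many goods by Cole and Tao~\cite{CT16} and by Feldman et al.~\cite{FILRS16}, in both cases for quasi-linear bidders. The Fisher market bound $e^{m/L}$ of~\cite{CT16}, where $L$ is the ratio of the total budget to the largest one, needs no uncertainty and no bound on trades. We do not subsume it. However, it fails for Leontief utilities, as Cole and Tao observe using an example of Br\^anzei et al.~\cite{BCDFFZ14}.

For exchange economies, Roberts and Postlewaite~\cite{RP76} showed that an individual's gain from misreporting vanishes under replication, and more generally near a continuity point of the equilibrium correspondence. Jackson and Manelli~\cite{JM97} obtained convergence of strategic outcomes under regularity conditions involving the reported economies that the agents consider plausible. Al-Najjar and Smorodinsky~\cite{AS07} proved approximate efficiency for every selection rule, in a private information model in which each agent is truthful with positive probability. Azevedo and Budish~\cite{AB19} proved approximate incentive compatibility for a finite type space, when the other reports are drawn independently from a distribution with full support. Our assumptions concern only the shocks and the size of trades. Our bounds hold at each profile of bids, so no assumption on beliefs or behavior is needed.

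Another line of work obtains incentives by changing the outcome. The mechanisms of~\cite{CH98,Kov02} are only approximately Walrasian. Nguyen, Teytelboym and Vardi~\cite{NTV25} combine random incomes with random rounding of the type counts, for a finite type space. Random budgets are also used for assignment problems in~\cite{Bud11,Ngu26}. In contrast, our outcome is always an exact Walrasian equilibrium of the submitted bids.

The proof draws on several known ideas. Hildenbrand~\cite{Hil83} showed that a decreasing income density yields the law of demand; Lemma~\ref{lem:income} is a quantitative, non-smooth relative of his theorem. The change of coordinates is Minty's~\cite{Min62}. Sard's theorem and the index were brought to equilibrium theory in~\cite{Deb70,Die72}, and Rader~\cite{Rad73} weakened the smoothness required. Bisection by degree is a known root finding method~\cite{Kea79}, and randomly shifted dissections are standard in geometric algorithms~\cite{Aro98}. Attias et al.~\cite{ADDYZ25} analyze the running time of grid search for fixed points of randomly perturbed maps.

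\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions for Large Markets}

We write $|\cdot|$ for the Euclidean norm and $\one_j$ for the $j$th unit vector.

\begin{definition}\label{def:market}
A \emph{market} has $m$ divisible goods, $N\ge 2$ agents and a supply $Ns$, where $s\in\R^m$ is the supply per capita. Agent $i$ has a budget $e_i\ge0$ and a compact convex set $Z_i$ of feasible trades, which contains $0$ and lies in the unit ball of $\R^m$. Negative coordinates represent sales from her own endowment.

A \emph{bid} is a continuous function $b_i:Z_i\to\R$ that represents convex preferences: if $b_i(y)\ge b_i(z)$ and $0<t<1$, then $b_i(ty+(1-t)z)\ge b_i(z)$, with strict inequality if $b_i(y)>b_i(z)$. The agent's true utility $u_i$ is a bid with values in $[0,1]$.

Her \emph{demand} $D_i(p,e)$ at prices $p\in\R^m$ and budget $e$ consists of the cheapest maximizers of $b_i$ on $\{z\in Z_i:p\cdot z\le e\}$. We write $V_i(p,e)$ for the maximum of $u_i$ on this set, with $V_i=0$ if the set is empty.

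A \emph{Walrasian equilibrium} for the profile $b=(b_1,\dots,b_N)$ consists of prices $p\ge0$ and trades $z_i\in D_i(p,e_i)$ such that $\sum_i z_{ij}\le Ns_j$ for all $j$, with equality if $p_j>0$. The set of equilibrium prices is $\Eq(b)$.
\end{definition}

The restriction to cheapest maximizers is the convention of Hylland and Zeckhauser~\cite{HZ79}, and it matters only for satiated agents. The bound on trades corresponds to the demand bound in the auctions of~\cite{CT16}. It can be viewed as a position limit.

\begin{definition}\label{def:smooth}
Let $0<\sigma\le\frac12$. A market is \emph{$\sigma$-smooth} if $s,e_1,\dots,e_N$ are independent random variables, realized after the bids are placed, and the following hold.
\begin{enumerate}[i.]
\item $s$ lies in $[\sigma,1]^m$ and has a density bounded by $\sigma^{-m}$.
\item Each $e_i$ lies in $(0,1]$, and for every $t\in\R$ the total variation distance between $e_i$ and $e_i+t$ is at most $|t|/\sigma$.
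\end{enumerate}
\end{definition}

For example, $s$ can be uniform on a cube of side $\sigma$, and each $e_i$ uniform on an interval of length $\sigma$. The model includes the following settings.
\begin{itemize}
\item \emph{Fisher markets}, in which $Z_i\subseteq\R^m_+$. Taking $Z_i=\{z\ge0:\sum_jz_j\le1\}$ gives the matching markets of~\cite{HZ79} with an outside option.
\item \emph{Exchange economies.} Let agent $i$ own a bundle $\omega_i$ and a share $e_i/\sum_he_h$ of the random bundle $Ns$, and let $Z_i=\{z\ge-\omega_i:|z|\le1\}$. She consumes $\omega_i+z_i$. Normalizing prices by $p\cdot Ns=\sum_he_h$ turns her budget constraint into $p\cdot z_i\le e_i$. Thus if no agent is satiated, our equilibria are the usual Walrasian equilibria. Otherwise they are equilibria with slack~\cite{Mas92}. With $s$ uniform on $[\sigma,2\sigma]^m$ and $e_i$ uniform on $[\frac12,1]$, each endowment of each good is perturbed by at most $4\sigma$.
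\end{itemize}

We will also need an approximate form of demand.

\begin{definition}\label{def:opt}
Let $\tau\ge0$ and $e>0$. A trade $z\in Z_i$ is \emph{$\tau$-optimal} at $(p,e)$ for the bid $b_i$ if (a) $p\cdot z\le e+\tau$; (b) every $y\in Z_i$ with $b_i(y)>b_i(z)$ has $p\cdot y\ge e-\tau$; and (c) every $y\in Z_i$ with $b_i(y)\ge b_i(z)$ has $p\cdot y\ge p\cdot z-2\tau$.
\end{definition}

\begin{fact}\label{fact:demand}
The set of triples $(p,e,z)$ such that $z$ is $\tau$-optimal at $(p,e)$ is closed in $\R^m\times(0,\infty)\times Z_i$. The $0$-optimal trades form the nonempty convex set $D_i(p,e)$. A trade that is $\tau$-optimal at $(p,e)$ is $\tau'$-optimal at $(p',e)$ whenever $\tau'\ge\tau+|p-p'|$.
\end{fact}

The routine proof is in the appendix.

\subsection{Walrasian Mechanisms}

A \emph{Walrasian mechanism} outputs a Walrasian equilibrium for the bids, the realized budgets and the realized supply, possibly using random coins. We write $p(b)$ and $z_i(b)$ for its output. Mechanisms differ only in which equilibrium they select.

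To handle free goods, let $W(p)=\prod_jW_j(p)$, where $W_j(p)$ is $\{0\}$ if $p_j>0$, is $[0,3]$ if $p_j=0$, and is $\{3\}$ if $p_j<0$. Note that
\begin{equation}\label{eq:W}
(q-p)\cdot(w'-w)\le0\qquad\text{for all }w\in W(p),\ w'\in W(q).
\end{equation}
Define the market demand
\[
G_b(p)=\frac1N\sum_iD_i(p,e_i)+W(p)\subseteq[-1,4]^m .
\]
It has a closed graph and nonempty convex values, and $p\in\Eq(b)$ if and only if $s\in G_b(p)$. Since no agent spends more than 1,
\begin{equation}\label{eq:coercive}
p\cdot(s-x)\ge\sigma\|p\|_1-1\qquad\text{for all }x\in G_b(p).
\end{equation}
Hence $\Eq(b)$ lies in the simplex $S=\{p\ge0:\|p\|_1\le1/\sigma\}$.

We use the degree of correspondences~\cite{CL69}. Let $U\subset\R^m$ be bounded and open. Let $H$ be a bounded correspondence on $\overline U$ with a closed graph and nonempty convex values, and with no zero on $\partial U$. Then there is an integer $\deg(H,U)$, equal to the Brouwer degree when $H$ is a function, with the following properties.
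\begin{enumerate}[(D1)]
\item If $\deg(H,U)\ne0$, then $H$ has a zero in $U$.
\item If finitely many disjoint open subsets of $U$ contain all the zeros of $H$, their degrees sum to $\deg(H,U)$.
\item The degree is invariant under linear homotopies with no zero on $\partial U$. In particular, if $f$ is continuous and $f(p)\cdot y>0$ for all $p\in\partial U$ and $y\in H(p)$, then $\deg(H,U)=\deg(f,U)$.
\end{enumerate}
The \emph{index} of a closed cube with no equilibrium price on its boundary is the degree of $s-G_b$ on its interior.

\begin{definition}\label{def:bisect}
The \emph{bisection mechanism} draws $v$ uniformly from $[-2/\sigma,2/\sigma]^m$ and starts from the cube $Q=v+[-4/\sigma,4/\sigma]^m$. At each step it splits $Q$ into $2^m$ equal subcubes. If an equilibrium price lies on the boundary of a subcube, it stops and outputs the lexicographically least equilibrium price in $Q$. Otherwise it replaces $Q$ by the first subcube, in a fixed order, whose index is nonzero. If it never stops, it outputs the point common to all the cubes.
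\end{definition}

By \eqref{eq:coercive} and (D3), the first cube has index 1. By (D2), the required subcube exists at each step. By (D1), every cube visited meets the closed set $\Eq(b)$, so the output is an equilibrium price. All the cubes lie in $P=[-6/\sigma,6/\sigma]^m$.

\begin{definition}
The \emph{low-price mechanism} draws weights $\lambda$ uniformly from $[1,2]^m$ and outputs an equilibrium price that minimizes $\lambda\cdot p$.
\end{definition}

When there is a least equilibrium price vector, the low-price mechanism selects it, as an English auction does. In both mechanisms any equilibrium trades at the selected prices may be used, and remaining ties are broken lexicographically.\footnote{Both rules are then Borel in the shocks and coins. The absence of equilibria from a compact set is an open condition, the index is locally constant, and a lexicographic choice from a compact-valued correspondence with closed graph is Borel. For mixed strategies we assume, as usual, that outcomes are measurable in the bids.}

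\subsection{Strategic Equilibria and Regret Minimization}

\begin{definition}
An \emph{$\alpha$-equilibrium} is a joint distribution of utilities $u$ and bids $b$, independent of the shocks and coins, such that for every agent $i$,
\[
\E\,u_i(z_i(b))\ge\E\,u_i(z_i(u_i,b_{-i}))-\alpha .
\]
The \emph{shortfall} of agent $i$ is $g_i=V_i(p(b),e_i)-u_i(z_i(b))\ge0$.
\end{definition}

Nash, coarse correlated and Bayes--Nash equilibria are $0$-equilibria, even when types are correlated. In repeated play with fresh shocks, the time average of play is an $\alpha$-equilibrium, where $\alpha$ bounds each agent's expected regret per round against truthful bidding.

We write $\SW(\mathrm{NE})=\E\sum_iu_i(z_i(b))$. The benchmark is $\SW(\mathrm{CE})=\E\min_{p\in\Eq(u)}\sum_iV_i(p,e_i)$, the expected welfare of the worst competitive equilibrium of the true market. The PoA is the supremum of $\SW(\mathrm{CE})/\SW(\mathrm{NE})$ over strategic equilibria. When competitive utilities are unique, this is the comparison with truthful bidding used for Fisher markets in~\cite{CT16}.

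\section{Our Results}\label{sec:results}

Markets are $\sigma$-smooth except in Section~\ref{sec:needed}. No bound depends on the sets $Z_i$ or on the bids. A profile $b'$ is a \emph{$k$-neighbor} of $b$ if the two differ in at most $k$ bids.

\subsection{Results on Price Taking}

\begin{definition}
A Walrasian mechanism is \emph{$(k,\delta)$-stable} if for every profile $b$ there are a point $p^0$ and a radius $\Lambda$, determined by $s$ and the coins, such that $\E\Lambda\le\delta$ and, with probability at least $1-\delta$,
\[
|p(b')-p^0|\le\Lambda\quad\text{simultaneously for all $k$-neighbors $b'$ of $b$.}
\]
\end{definition}

\begin{theorem}\label{thm:stable}
Let $1\le k\le N$ and $\epsilon=k/N+\sqrt{(\ln N)/N}$. The bisection mechanism is $(k,\delta)$-stable with
\[
\delta=\sigma^{-O(m)}\,\epsilon\log(4/\epsilon).
\]
\end{theorem}

\begin{theorem}\label{thm:taking}
Consider a $(k,\delta)$-stable mechanism, any profile $b$, and any $k$-neighbor $b'$ of $b$ with $b'_i=u_i$. Then
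\[
\E\,u_i(z_i(b'))\ \ge\ \E\,V_i(p(b),e_i)-3\delta/\sigma\ \ge\ \E\,u_i(z_i(b))-3\delta/\sigma .
\]
\end{theorem}

\begin{corollary}\label{cor:main}
Let $\delta_N=\sigma^{-O(m)}\log^{3/2}N/\sqrt N$. Under the bisection mechanism:
\begin{enumerate}[i.]
\item Whatever the others bid, no agent gains more than $\delta_N$ in expectation by misreporting.
\item In every $\alpha$-equilibrium, $\E g_i\le\alpha+\delta_N$ for every agent $i$.
\item In every realization, no feasible allocation gives each agent $i$ more than $u_i(z_i(b))+g_i$.
\end{enumerate}
\end{corollary}

So every strategic equilibrium clears the market exactly, is nearly optimal for each agent at the prevailing prices, and is nearly Pareto efficient. The error remains polynomially small when $\sigma=N^{-a/m}$, for a small absolute constant $a>0$. Thus the uncertainty may vanish, and the position limit may grow, as the market grows.

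\subsection{Results on Convergence to Competitive Equilibrium}

The next theorem concerns the whole equilibrium set. It is a version of Debreu's genericity theorem~\cite{Deb70} that is uniform over all preferences.

\begin{theorem}\label{thm:hausdorff}
For every $\delta>0$ there are $\kappa>0$ and $N_0$, depending only on $m$, $\sigma$ and $\delta$, such that the following hold for $N\ge N_0$.
\begin{enumerate}[i.]
\item For every $b$, with probability at least $1-\delta$, the Hausdorff distance between $\Eq(b)$ and $\Eq(b')$ is at most $\delta$ for all $\kappa N$-neighbors $b'$ of $b$.
\item The low-price mechanism is $(\kappa N,\delta)$-stable.
\end{enumerate}
\end{theorem}

By (i), under \emph{any} Walrasian mechanism, a small group can with high probability move prices by at most $\delta$ plus the diameter of $\Eq(b)$. Hence the selection rule matters only when there are several equilibria.

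To pass from small shortfalls to competitive prices, we must prevent nearly satiated agents from spending money that is of no use to them.

\begin{assumption}\label{ass:max}
[Separated Maximum] There is a nondecreasing function $\gamma$, positive on $(0,\infty)$, such that each $u_i$ is concave and has a maximizer $z_i^*$ with $u_i(z)\le u_i(z_i^*)-\gamma(|z-z_i^*|)$ for all $z\in Z_i$.
\end{assumption}

This holds for any finite family of concave utilities with unique maximizers. It also holds when the $Z_i$ are boxes and the utilities are concave with marginal utilities bounded away from zero. The assumption does not restrict the bids.

\begin{theorem}\label{thm:poa}
Fix $m$, $\sigma$ and $\gamma$. Consider markets satisfying Assumption~\ref{ass:max} with $N\to\infty$, run by the bisection or the low-price mechanism, and any $\alpha_N$-equilibria with $\alpha_N\to0$. Let $p^*$ be a point of $\Eq(u)$ nearest to $p(b)$. Then
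\[
\E\,|p(b)-p^*|\to0\qquad\text{and}\qquad\max_i\E\,\big|u_i(z_i(b))-V_i(p^*,e_i)\big|\to0 .
\]
In particular $\SW(\mathrm{NE})\ge\SW(\mathrm{CE})-o(N)$, and if $\SW(\mathrm{CE})=\Omega(N)$ then $\mathrm{PoA}\le1+o(1)$.
\end{theorem}

\subsection{Both Sources of Uncertainty Are Needed}\label{sec:needed}

\begin{theorem}\label{thm:lower}
For a suitable constant $\sigma$ there are arbitrarily large markets of each of the following kinds.
\begin{enumerate}[i.]
\item The budgets satisfy Definition~\ref{def:smooth}, the supply is fixed, and $m\ge2$ is given. Under every Walrasian mechanism the PoA is at least $m$, and there is a Nash equilibrium in which the average shortfall is $\Omega(1)$.
\item The supply satisfies Definition~\ref{def:smooth}, each budget is fixed at 0 or 1, and $m=3$. There is a profile at which, under every Walrasian mechanism, one agent can change the prices by $\Omega(1)$ and gain $\Omega(1)$, in expectation, by misreporting.
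\end{enumerate}
\end{theorem}

Part (i) is the Leontief example of~\cite{BCDFFZ14,CT16}, checked for random budgets. In part (ii), the agents with budget 0 are ordinary traders who own no share of the random supply.

\medskip\noindent{\bf Remark}
The constant in Theorem~\ref{thm:stable} is exponential in $m$, and we do not know whether this, or the exponent of $N$, is necessary. Theorems~\ref{thm:hausdorff} and~\ref{thm:poa} are uniform but come without a rate. We make no claim about the running time of either mechanism.

\section{Price Taking}\label{sec:stable}

Fix a profile $b$. The plan is to compare market demand with a Lipschitz map that does not depend on the realized budgets. We first deduce Theorems~\ref{thm:stable} and~\ref{thm:taking} from this comparison, and then construct the map.

Let $G^{\tau,\zeta}(p)$ be the set of points within distance $\zeta$ of some $\frac1N\sum_iz_i+w$, where $w\in W(p)$ and each $z_i$ is $\tau$-optimal at $(p,e_i)$ for $b_i$. Since trades have norm at most 1,
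\begin{equation}\label{eq:neighbor}
G_{b'}(p)\subseteq G^{\tau,\zeta}(p)\qquad\text{for every $(\zeta N/2)$-neighbor $b'$ of $b$.}
\end{equation}
Let $C=3/\sigma$.

\begin{lemma}\label{lem:proxy}
There is a 1-Lipschitz map $\Psi:\R^m\to[-1,4]^m$, depending only on $b$ and the distributions of the budgets, such that $\phi(p)=s-\Psi(Cp-s)$ has the following properties.
\begin{enumerate}[i.]
\item For every $s$, the zero set $\bar\Eq$ of $\phi$ is a nonempty subset of $S$.
\item There is a number $c=(m/\sigma)^{O(1)}\ge1$ for which the following holds. Let $\tau\in[0,1]$, $\zeta\ge0$ and $\eta\ge c\,(\sqrt\tau+\zeta+\sqrt{(\ln N)/N})$. With probability at least $1-1/N$ over the budgets,
\[
\phi(p)\cdot(s-x)>0\quad\text{for all $s$, all $p\in P$ with $|\phi(p)|>\eta$, and all $x\in G^{\tau,\zeta}(p)$.}
\]
\end{enumerate}
\end{lemma}

Call the budgets \emph{typical} if the conclusion of (ii) holds, and let $A=\{p\in P:|\phi(p)|\le\eta\}$. The set $A$ depends on $s$ but not on the realized budgets. From \eqref{eq:neighbor} and (D3) we obtain the following.

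\begin{corollary}\label{cor:degree}
Suppose the budgets are typical. Then every $p\in P$ with $s\in G^{\tau,\zeta}(p)$ lies in $A$. For every $(\zeta N/2)$-neighbor $b'$ of $b$ we have $\Eq(b')\subseteq A$, and $\deg(s-G_{b'},U)=\deg(\phi,U)$ for every open $U\subseteq P$ whose boundary misses $A$.
\end{corollary}

Next, we use the randomness of the supply to show that $A$ is small. Let $Y=[-19/\sigma^2,19/\sigma^2]^m$. This cube contains $Cp-s$ for all $p\in P$.

\begin{lemma}\label{lem:count}
If $\eta\le1$, then $A$ is covered by $M$ cubes of side $\eta$, where $M$ is a function of $s$ with $\E M\le(360/\sigma^3)^m$.
\end{lemma}
\begin{proof}
Cover $Y$ by at most $(40/(\sigma^2\eta))^m$ fixed cubes of side $\eta$. Call one of them \emph{live} if it contains a point $y$ with $|s-\Psi(y)|\le\eta$, and let $M$ be the number of live cubes. As $C\ge1$, the preimages of the live cubes under $p\mapsto Cp-s$ have side at most $\eta$, and they cover $A$.

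Since $\Psi$ is 1-Lipschitz, a cube can be live only if $s$ is within $2\sqrt m\,\eta$ of the image of its center. A ball of this radius has volume at most $(9\eta)^m$. So each cube is live with probability at most $(9\eta/\sigma)^m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Take $\tau=0$, $\zeta=2k/N$ and $\eta=2c\epsilon$. If $\eta>1$, we may take $p^0=0$ and $\Lambda=1/\sigma$, so assume $\eta\le1$.

The subcubes examined at step $\ell\ge1$ have side $h_\ell=2^{3-\ell}/\sigma$. Their boundaries lie in the \emph{level $\ell$ grid}, the union of the hyperplanes on which some coordinate $p_j$ belongs to $v_j+h_\ell\mathbb Z$. Each $v_j$ is uniform on an interval of length $h_1$, which is a multiple of $h_\ell$. Hence, given $s$, the level $\ell$ grid meets $A$ with probability at most $Mm\eta/h_\ell$.

Let $\ell^*\ge1$ be the first level such that $h_{\ell^*}<\eta$ or the grid meets $A$. Suppose the budgets are typical, and let $b'$ be a $k$-neighbor of $b$. By Corollary~\ref{cor:degree}, during the first $\ell^*-1$ steps on input $b'$ the mechanism does not stop, and each index it examines equals the corresponding degree of $\phi$. So after these steps it is at a cube $Q$ determined by $s$ and $v$ alone, and its output lies in $Q$.

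Let $p^0$ be the center of $Q$, and let $\Lambda=2\sqrt m\,h_{\ell^*}$ be its diameter. Then
\[
\E\Lambda\le2\sqrt m\,\eta+\sum_{\ell\ge1:\,h_\ell\ge\eta}2\sqrt m\,h_\ell\cdot\frac{m\eta\,\E M}{h_\ell}
\le2\sqrt m\,\eta\Big(1+m\,\E M\cdot\log_2\frac8{\sigma\eta}\Big).
\]
By Lemma~\ref{lem:count} this is $\sigma^{-O(m)}\epsilon\log(4/\epsilon)$. The budgets fail to be typical with probability at most $1/N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:taking}]
Suppose that $p(b)$ and $p(b')$ are both within $\Lambda$ of $p^0$. Trades have norm at most 1 and $b'_i=u_i$, so
\[
V_i(p(b),e_i)\le V_i(p^0,e_i+\Lambda)\qquad\text{and}\qquad u_i(z_i(b'))=V_i(p(b'),e_i)\ge V_i(p^0,e_i-\Lambda).
\]
The difference $V_i(p^0,e_i+\Lambda)-V_i(p^0,e_i-\Lambda)$ is nonnegative. Since $e_i$ is independent of $(p^0,\Lambda)$ and $V_i$ takes values in $[0,1]$, Definition~\ref{def:smooth}(ii) bounds its expectation by $2\,\E\Lambda/\sigma$. The remaining event has probability at most $\delta$, and so contributes at most $\delta$. This gives the first inequality. The second holds because $z_i(b)$ is affordable at $p(b)$.
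\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Apply the two theorems with $k=1$ and $b'=(u_i,b_{-i})$. This gives (i), and averaging over $(u,b)$ gives (ii). For (iii), let $p=p(b)$. If $u_i(y_i)>V_i(p,e_i)$ for all $i$, then $p\cdot\sum_iy_i>\sum_ie_i\ge p\cdot\sum_iz_i(b)=p\cdot Ns$. So $\sum_iy_i\le Ns$ is impossible.
\end{proof}

\subsection{Random Budgets and the Law of Demand}

It remains to prove Lemma~\ref{lem:proxy}. The following estimate is the source of all the regularity we use. It needs no bound on income effects.

\begin{lemma}\label{lem:income}
Fix an agent $i$, prices $p,q\in\R^m$ and $\tau\ge0$. Let $\Delta=q-p$, and for $e>0$ let
\[
\lo(e)=\min\{\Delta\cdot z:z\text{ is $\tau$-optimal at }(p,e)\},\qquad\hi(e)=\max\{\Delta\cdot z:z\in D_i(q,e)\}.
\]
Then $\E\,\hi(e_i)-\E\,\lo(e_i)\le(|\Delta|+\tau)^2/\sigma+2\tau$.
\end{lemma}
\begin{proof}
Both functions are semicontinuous by Fact~\ref{fact:demand}. We claim that whenever $e>0$ and $e+t>0$,
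\begin{equation}\label{eq:revealed}
\lo(e)\le t-\tau\quad\Longrightarrow\quad\hi(e+t)\le t+\tau .
\end{equation}
Let $z$ be $\tau$-optimal at $(p,e)$ with $\Delta\cdot z\le t-\tau$, and let $z'\in D_i(q,e+t)$. By Definition~\ref{def:opt}(a), $q\cdot z\le e+t$, and so $b_i(z')\ge b_i(z)$. If the inequality is strict, then $p\cdot z'\ge e-\tau$ by (b), and hence $\Delta\cdot z'\le t+\tau$. Otherwise $q\cdot z'\le q\cdot z$, as $z'$ is a cheapest maximizer, and $p\cdot z'\ge p\cdot z-2\tau$ by (c). Then $\Delta\cdot z'\le\Delta\cdot z+2\tau\le t+\tau$. This proves the claim.

By \eqref{eq:revealed}, if $\hi(e_i)>t+\tau$ then $e_i-t$ lies in the set $(-\infty,0]\cup\{e>0:\lo(e)>t-\tau\}$. Definition~\ref{def:smooth}(ii) therefore gives
\[
\Pr[\hi(e_i)-\tau>t]\le\Pr[\lo(e_i)+\tau>t]+|t|/\sigma\qquad\text{for all }t.
\]
Both random variables lie in $[-T,T]$, where $T=|\Delta|+\tau$. Integrating over $t\in[-T,T]$ yields $\E[\hi(e_i)-\tau]\le\E[\lo(e_i)+\tau]+T^2/\sigma$.
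\end{proof}

We define expected demand through its support function. Let
\[
H(p,\theta)=\frac1N\sum_i\E\max_{z\in D_i(p,e_i)}\theta\cdot z,\qquad
\bar F(p)=\{x:\theta\cdot x\le H(p,\theta)\text{ for all }\theta\},
\]
and let $\bar G=\bar F+W$. The function $H$ is sublinear in $\theta$ and at most $|\theta|$. By Fact~\ref{fact:demand} and Fatou's lemma it is upper semicontinuous in $p$. So $\bar F$ has a closed graph, and its values are nonempty convex subsets of the unit ball. Lemma~\ref{lem:income} with $\tau=0$, together with \eqref{eq:W}, gives
\begin{equation}\label{eq:law}
(q-p)\cdot(x'-x)\le|q-p|^2/\sigma\qquad\text{for all }x\in\bar G(p),\ x'\in\bar G(q).
\end{equation}

Realized demand need not be close to $\bar G$ price by price. The next lemma shows that it nevertheless satisfies a similar inequality against $\bar G$, at all prices at once.

\begin{lemma}\label{lem:sample}
Let $\tau\in[0,1]$ and $\zeta\ge0$. With probability at least $1-1/N$ over the budgets, for all $p\in P$, $x\in G^{\tau,\zeta}(p)$, $q\in\R^m$ and $\bar x\in\bar G(q)$,
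\[
(q-p)\cdot(\bar x-x)\le2|q-p|^2/\sigma+\epsilon_0^2,
\]
where $\epsilon_0=(m/\sigma)^{O(1)}\big(\sqrt\tau+\zeta+\sqrt{(\ln N)/N}\big)$.
\end{lemma}
\begin{proof}
Let $\rho=1/N$ and $\tau'=\tau+\rho$. Choose $\rho$-nets of $P$ and of the unit sphere, each with $(mN/\sigma)^{O(m)}$ points. For a net point $p_0\in P$ and a unit vector $\theta$, let
\[
X_i(p_0,\theta)=\min\{\theta\cdot z:z\text{ is $\tau'$-optimal at }(p_0,e_i)\}.
\]
These variables are independent across agents, lie in $[-1,1]$, and are 1-Lipschitz in $\theta$. By Hoeffding's inequality and a union bound over the two nets, with probability at least $1-1/N$,
\begin{equation}\label{eq:hoeffding}
\frac1N\sum_iX_i(p_0,\theta)\ge\frac1N\sum_i\E X_i(p_0,\theta)-\nu\qquad\text{for all net points $p_0$ and all unit $\theta$},
\end{equation}
where $\nu=O\big(\sqrt{m\ln(mN/\sigma)/N}\big)+2\rho$.

Assume \eqref{eq:hoeffding}. Let $x$ be within $\zeta$ of $\bar z+w$, where $\bar z$ is an average of $\tau$-optimal trades at $p$ and $w\in W(p)$. Write $\bar x=f+w'$ with $f\in\bar F(q)$ and $w'\in W(q)$. Choose a net point $p_0$ within $\rho$ of $p$, and write $\Delta=q-p_0=|\Delta|\theta$ with $|\theta|=1$. By Fact~\ref{fact:demand} the trades averaged in $\bar z$ are $\tau'$-optimal at $p_0$, so $\Delta\cdot\bar z\ge\frac{|\Delta|}N\sum_iX_i(p_0,\theta)$. Also $\Delta\cdot f\le H(q,\Delta)$. Lemma~\ref{lem:income}, applied at $p_0$, $q$ and $\tau'$, and \eqref{eq:hoeffding} give
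\[
\Delta\cdot(f-\bar z)\le(|\Delta|+\tau')^2/\sigma+2\tau'+\nu|\Delta| .
\]
Let $d=|q-p|$. Using \eqref{eq:W}, $|f-\bar z|\le2$ and $|\Delta|\le d+\rho$, we obtain
\[
(q-p)\cdot(\bar x-x)\le(d+\tau+2\rho)^2/\sigma+2\tau+4\rho+\nu(d+\rho)+\zeta d .
\]
Finally, $(d+\tau+2\rho)^2\le\frac32d^2+3(\tau+2\rho)^2$ and $(\nu+\zeta)d\le d^2/(2\sigma)+(\nu+\zeta)^2$. So the right side is at most $2d^2/\sigma+O\big((\tau+\rho)/\sigma+\nu^2+\zeta^2\big)$.
\end{proof}

\subsection{The Lipschitz Map}

\begin{proof}[Proof of Lemma~\ref{lem:proxy}]
Fix $y\in\R^m$. Kakutani's theorem, applied to $q\mapsto(y+\bar G(q))/C$ on the cube $(y+[-1,4]^m)/C$, gives a pair $(q,\bar x)$ with
\[
\bar x\in\bar G(q)\qquad\text{and}\qquad Cq-\bar x=y .
\]
If $(q',\bar x')$ is such a pair for $y'$, then by \eqref{eq:law} and $C=3/\sigma$,
\[
|y'-y|^2=C^2|q'-q|^2-2C(q'-q)\cdot(\bar x'-\bar x)+|\bar x'-\bar x|^2\ge\frac3{\sigma^2}|q'-q|^2+|\bar x'-\bar x|^2 .
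\]
So the pair is unique, and $\Psi(y)=\bar x$ defines a 1-Lipschitz map.

Given $p$, let $(q,\bar x)$ be the pair for $y=Cp-s$. Then
\begin{equation}\label{eq:phi}
\phi(p)=s-\bar x=C(p-q).
\end{equation}
By uniqueness, $\phi(p)=0$ if and only if $s\in\bar G(p)$. This forces $p\ge0$, by the definition of $W$. Since $H(p,p)\le1$, inequality \eqref{eq:coercive} also holds for $\bar G$. Hence $\bar\Eq\subseteq S$, and $\bar\Eq$ is nonempty by (D3) and (D1). This proves (i).

For (ii), assume the event of Lemma~\ref{lem:sample}, and let $p\in P$ and $x\in G^{\tau,\zeta}(p)$. Write $\phi$ for $\phi(p)$. By \eqref{eq:phi}, $q-p=-\phi/C$ and $\bar x-x=(s-x)-\phi$. So Lemma~\ref{lem:sample} reads
\[
\frac{|\phi|^2-\phi\cdot(s-x)}C\le\frac{2|\phi|^2}{\sigma C^2}+\epsilon_0^2,
\qquad\text{that is,}\qquad
\phi\cdot(s-x)\ge\frac{|\phi|^2}3-C\epsilon_0^2 .
\]
The right side is positive when $|\phi|>3\epsilon_0/\sqrt\sigma$.
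\end{proof}

\paragraph{Comparison with the method of~\cite{CT16}}
In the auctions of Cole and Tao, prices fall monotonically as supply grows. The price changes caused by extra copies of a good then telescope, and so few supply vectors can be sensitive to one bid. In our setting equilibrium prices are not even a function of the supply. Lemma~\ref{lem:count} replaces the telescoping sum: it bounds the number of places where an equilibrium can be. The degree replaces the order structure: it tells us in which of these places an equilibrium must remain after a deviation.

\section{Convergence to Competitive Equilibrium}\label{sec:conv}

Bisection needs only one cluster of nonzero degree. Theorems~\ref{thm:hausdorff} and~\ref{thm:poa} need every approximate equilibrium to be close to such a cluster. They will follow from the next lemma, in which $\bar\Eq$ and $G^{\tau,\zeta}$ are defined from $b$ as in Section~\ref{sec:stable}.

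\begin{lemma}\label{lem:near}
For every $\delta\in(0,1)$ there are $\kappa\in(0,1)$ and $N_0$, depending only on $m$, $\sigma$ and $\delta$, with the following property. For $N\ge N_0$ and any $b$, with probability at least $1-\delta$, every $p\in S$ that lies in $\bar\Eq$ or satisfies $s\in G^{\kappa,2\kappa}(p)$ is within $\delta$ of $\bar\Eq$ and within $\delta$ of $\Eq(b')$, for all $\kappa N$-neighbors $b'$ of $b$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:hausdorff}]
Apply Lemma~\ref{lem:near} with a parameter $t^2$, where $0<t<1$. By \eqref{eq:neighbor}, with probability at least $1-t^2$, each $\Eq(b')$ is within Hausdorff distance $t^2$ of $\bar\Eq$. This gives (i) once $2t^2\le\delta$.

For (ii), let $h(\lambda)=\min_{p\in\bar\Eq}\lambda\cdot p$, and define $h'$ in the same way from $\Eq(b')$. On the event above, $|h-h'|\le3\sqrt m\,t^2$ throughout $[0,3]^m$. The output $p=p(b')$ satisfies $h'(\lambda\pm t\one_j)\le h'(\lambda)\pm tp_j$. Writing $d_j(\lambda)=(h(\lambda+t\one_j)-h(\lambda))/t$, we get
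\[
d_j(\lambda)-6\sqrt m\,t\ \le\ p_j\ \le\ d_j(\lambda-t\one_j)+6\sqrt m\,t .
\]
The function $d_j$ takes values in $[0,1/\sigma]$, and it is nonincreasing in $\lambda_j$ because $h$ is concave. Integrating over $\lambda_j\in[1,2]$ gives $\E[d_j(\lambda-t\one_j)-d_j(\lambda)]\le t/\sigma$. Take
\[
p^0_j=d_j(\lambda),\qquad\Lambda=\sum_j\big(d_j(\lambda-t\one_j)-d_j(\lambda)+6\sqrt m\,t\big).
\]
These depend only on $s$ and $\lambda$, and $\E\Lambda\le mt(1/\sigma+6\sqrt m)$. This is at most $\delta$ for small $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poa}]
By Theorems~\ref{thm:stable}, \ref{thm:taking} and~\ref{thm:hausdorff}, $\max_i\E g_i\to0$. Fix $\delta\in(0,1)$, take $\kappa$ from Lemma~\ref{lem:near}, and let $\xi=\kappa\sigma/2$. Write $p=p(b)$ and $z_i=z_i(b)$, and recall that $|p|\le1/\sigma$. Call agent $i$ \emph{content} if $g_i<\xi\gamma(\xi)$.

We claim that the trade of a content agent is within $\xi$ of a trade that is $\kappa$-optimal at $(p,e_i)$ for her true utility. There are two cases.
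\begin{itemize}
\item $|z_i-z_i^*|\le\xi$. Then $p\cdot z_i^*\le e_i+\kappa$. As $z_i^*$ is the unique maximizer of $u_i$, it is $\kappa$-optimal.
\item $|z_i-z_i^*|>\xi$. Suppose that $u_i(y)\ge u_i(z_i)$ and $p\cdot y<e_i-\kappa$. The trade $(1-\xi)y+\xi z_i^*$ costs at most $p\cdot y+2\xi/\sigma<e_i$. By concavity its utility is at least $u_i(z_i)+\xi\gamma(\xi)>V_i(p,e_i)$, a contradiction. So every such $y$ costs at least $e_i-\kappa\ge p\cdot z_i-\kappa$, and $z_i$ itself is $\kappa$-optimal.
\end{itemize}

By Markov's inequality, with probability $1-o(1)$ all but $\xi N$ agents are content. Replace the trades of the other agents by true demands, and those of the content agents as in the claim. The average trade moves by at most $3\xi\le2\kappa$. As the market clears at $p$, we have $s\in G^{\kappa,2\kappa}(p)$, where this set is formed from the profile $u$.

The shocks are independent of $u$, so we may apply Lemma~\ref{lem:near} conditionally on $u$. It gives $|p-p^*|\le\delta$ with probability at least $1-\delta-o(1)$. Prices are bounded and $\delta$ is arbitrary, so $\E|p-p^*|\to0$.

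Now suppose $|p-p^*|\le\delta$. If $z$ is affordable at one of these price vectors, then $ze_i/(e_i+\delta)$ is affordable at the other. Since $u_i$ is concave with values in $[0,1]$, it follows that $|V_i(p,e_i)-V_i(p^*,e_i)|\le\delta/e_i$. Definition~\ref{def:smooth}(ii) gives $\Pr[e_i\le\sqrt\delta]\le\sqrt\delta/\sigma$. Hence
\[
\E\,|u_i(z_i)-V_i(p^*,e_i)|\le\E g_i+\sqrt\delta+\sqrt\delta/\sigma+\delta+o(1),
\]
uniformly in $i$. This proves the second limit, and summing over $i$ gives the welfare bound.
\end{proof}

Lemma~\ref{lem:near} rests on a uniform version of Sard's theorem. Say that $s$ is \emph{$(\delta,\eta)$-good} for a map $\Psi$ if the set $\{y\in Y:|s-\Psi(y)|\le\eta\}$ is covered by finitely many open balls $U$ of diameter at most $\delta$, each with $|s-\Psi|>\eta$ on $\partial U$ and $\deg(s-\Psi,U)\ne0$. By compactness, the good values of $s$ form an open set.

\begin{lemma}\label{lem:sard}
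For every $\delta>0$ there is an $\eta>0$ such that, for every 1-Lipschitz map $\Psi:\R^m\to[-1,4]^m$, the points $s\in[\sigma,1]^m$ that are not $(\delta,\eta)$-good have measure at most $\delta\sigma^m$.
\end{lemma}
\begin{proof}
Otherwise, for each $n$ there is a map $\Psi_n$ that violates the claim with $\eta=1/n$. By the Arzel\`a--Ascoli theorem, a subsequence converges uniformly on compact sets to a 1-Lipschitz map $\Psi$.

A Lipschitz map from $\R^m$ to itself is differentiable almost everywhere and sends null sets to null sets. By the area formula, it also sends the points with a singular derivative to a null set~\cite[Chapter 3]{EG92}. So for almost every $s$, the map $\Psi$ has a nonsingular derivative at every point of $\Psi^{-1}(s)$.

Fix such an $s$. The zeros of $s-\Psi$ are isolated, so only finitely many lie in $Y$. Surround each by a ball $U$ of diameter at most $\delta$, small enough that $s-\Psi$ has no zero on $\partial U$ and has degree $\pm1$ on $U$. Then $|s-\Psi|$ is bounded away from zero on the boundaries of these balls and on the part of $Y$ they do not cover. By uniform convergence and (D3), the same balls show that $s$ is $(\delta,1/n)$-good for $\Psi_n$, for all large $n$ in the subsequence.

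By bounded convergence, the measure of the points that are not good tends to 0. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:near}]
Take $\eta$ from Lemma~\ref{lem:sard} for $\delta/2$. Choose $\kappa$ and $N_0\ge2/\delta$ so that Lemma~\ref{lem:proxy}(ii) applies with this $\eta$, $\tau=\kappa$ and $\zeta=2\kappa$, for all $N\ge N_0$. With probability at least $1-\delta$, the budgets are typical and $s$ is $(\delta/2,\eta)$-good for $\Psi$.

In this event, any $p$ as in the statement lies in $A$, by Corollary~\ref{cor:degree}. So $Cp-s$ lies in one of the covering balls. Its preimage is a ball $U\ni p$ of diameter at most $\delta$, with $|\phi|>\eta$ on $\partial U$ and $\deg(\phi,U)\ne0$. Since $p\in S$, we have $U\subseteq P$. By (D1) and Corollary~\ref{cor:degree}, $U$ contains a point of $\bar\Eq$ and a point of each $\Eq(b')$.
\end{proof}

\appendix
\section{Omitted Proofs}

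\subsection{Proofs from Section~\ref{sec:prelim}}

\begin{proof}[Proof of Fact~\ref{fact:demand}]
Condition (a) is closed, and so is (b), by continuity of $b_i$. Suppose (c) fails at $(p,e,z)$, with witness $y$. If $y$ is not a global maximizer of $b_i$, move it slightly toward one. By convexity of preferences it remains a witness, and now $b_i(y)>b_i(z)$. In either case $y$ is a witness at all nearby triples. So (c) is closed.

A demanded trade is clearly $0$-optimal. Conversely, let $z$ be $0$-optimal. If some affordable $y$ had $b_i(y)>b_i(z)$, then for small $t>0$ the trade $(1-t)y$ would be better than $z$ and would cost less than $e$, contradicting (b). So $z$ is a maximizer, and by (c) it is a cheapest one. The maximizers form a nonempty compact convex set, and hence so do the cheapest ones.

The last claim holds because moving from $p$ to $p'$ changes the cost of any trade by at most $|p-p'|$.
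\end{proof}

\subsection{Fixed Supply}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(i)]
Let $a=1/\sqrt m$, $\sigma=a/(2m)$, $Z_i=[0,a]^m$ and $s=(\sigma,\dots,\sigma)$. Let each $e_i$ be uniform on $[\frac12,1]$. For each good $j$, let $N/m$ agents have utility $z_j/a$. Under truthful bidding every price is positive and every good goes to agents who value it. So $\SW(\mathrm{CE})=mN\sigma/a$.

Let $x_i=N\sigma e_i/\sum_he_h$, so that $\sigma/2\le x_i\le2\sigma$. Suppose that every agent $h\ne i$ bids $\min_jz_j$, and that $i$ bids arbitrarily. Then $p\ne0$, since $(N-1)a>N\sigma$. Agent $h$ receives at least $t_h=\min\{e_h/\|p\|_1,a\}$ of each good, and exactly this amount of each good with a positive price. So agent $i$ receives at most $X=N\sigma-\sum_{h\ne i}t_h$ of each good, and she pays $X\|p\|_1\le e_i$. If $X>x_i$, then $1/\|p\|_1>N\sigma/\sum_he_h$. This gives $t_h\ge x_h$ for all $h\ne i$, and so $X\le x_i$, a contradiction. Thus no bid gets agent $i$ more than $x_i$ of any good.

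If all agents bid $\min_jz_j$, then $t_i\le x_i$ for every $i$, and $\sum_it_i=N\sigma=\sum_ix_i$. So each agent receives exactly $x_i$ of every good. This profile is therefore a Nash equilibrium, and its welfare is $N\sigma/a$. The agents who value a cheapest good can afford $mx_i\le a$ units of it. Each of them has shortfall at least $(m-1)\sigma/(2a)$.
\end{proof}

\subsection{Fixed Budgets}

The idea is to make the price of good 1 depend on the low-order digits of the price of good 2. Random supply does not prevent a single agent from biasing those digits.

We use demands of the kind introduced by Debreu~\cite{Deb74}, rationalized in the manner of~\cite{Afr67,Gea84}. We write $r=(p_1/p_3,p_2/p_3)$ for relative prices, and let $\Pi=[1,5]^2$.

\begin{lemma}\label{lem:debreu}
Let $o\in\R^2$ and let $\beta:\Pi\to(0,\infty)$ be Lipschitz. There is a concave function $f$ on $\R^3$ such that, for each $r$ in the interior of $\Pi$, the unique maximizer of $f$ subject to $(r,1)\cdot z\le0$ is
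\[
z(r)=\beta(r)\,\big(o-r,\ -r\cdot(o-r)\big).
\]
\end{lemma}
\begin{proof}
Let $\psi(r)=|r-o|^2/2$, and for a large constant $K$ let
\[
f(z)=\min_{r\in\Pi}\ \exp(-K\psi(r))\Big[\frac{(r,1)\cdot z}{\beta(r)}-\frac1K\Big].
\]
Fix an interior point $r'$. Taking $r=r'$ shows that $f(z)\le f_0:=-\exp(-K\psi(r'))/K$ whenever $(r',1)\cdot z\le0$.

For $r\in\Pi$, let $d=\psi(r')-\psi(r)$ and $\rho=\beta(r')/\beta(r)$. Then $(r,1)\cdot z(r')=\beta(r')(d+|r-r'|^2/2)$. So the term for $r$ in $f(z(r'))$ is at least $f_0$ if and only if
\[
\frac{1-\exp(-Kd)}K-\rho d\ \le\ \frac\rho2\,|r-r'|^2 .
\]
The maximum of the left side over $d\in\R$ is $(1-\rho+\rho\ln\rho)/K\le(\rho-1)^2/K$. Since $\beta$ is Lipschitz and bounded away from zero, the inequality holds for all $r,r'$ once $K$ is large. Thus $f(z(r'))=f_0$.

Conversely, suppose that $(r',1)\cdot z\le0$ and $f(z)=f_0$. Then $(r',1)\cdot z=0$, and $r'$ minimizes $\exp(-K\psi(r))[(r-r')\cdot(z_1,z_2)/\beta(r)-1/K]$ over $r$. This function is differentiable at $r'$, and setting its gradient to zero gives $(z_1,z_2)=\beta(r')(o-r')$.
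\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(ii)]
Let $\langle x\rangle$ denote the distance from $x$ to the nearest integer. Let $J$ be the odd increasing bijection of $\R$ with $J(x+1)=J(x)+1$ that is linear on $[0,\frac13]$ and on $[\frac13,\frac12]$, with $J(\frac13)=\frac16$. Then $\langle x\rangle-\langle J(x)\rangle$ is nonnegative, has period 1 and has mean $\frac1{12}$. The function $\chi(x)=x-J^{-1}(x)$ is bounded and Lipschitz.

\emph{The market.} Let $n$ be large. The total supply is $2nt$, with $t$ uniform on $[0.1,0.2]^3$. Unless stated otherwise, an agent has budget 0 and her feasible set is a ball of radius $B$. The constant $B$ is large enough that this ball contains all the trades $z(r)$ used below. The agents are as follows.
\begin{itemize}
\item There are $n$ pairs of \emph{traders}, whose bids come from Lemma~\ref{lem:debreu} with $o=(3\pm1,3)$ and $\beta(r)=1\pm\langle n^2r_2\rangle$. A pair's total demand for goods 1 and 2 is $2(3-r_1+\langle n^2r_2\rangle,\ 3-r_2)$.
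\item There are $100n$ \emph{dealers}, who bid $\min_{r\in\Pi_0}(r,1)\cdot z=3z_1+3z_2+z_3-|z_1|-|z_2|$, where $\Pi_0=[2,4]^2$.
\item There are $n$ \emph{buyers}, who have budget 1, can receive only good 3, up to $B$ units, and bid $z_3$.
\item There is one \emph{manipulator}, whose utility is $z_3+6(z_1+z_2)-(z_1^2+z_2^2)/2$. Her true demand is $z(r)$ with $o=(6,6)$ and $\beta=1$. Her false bid comes from Lemma~\ref{lem:debreu} with the same $o$ and
\[
\beta(r)=1+\frac{(2n+1)\,\chi(n^2r_2)}{n^2(6-r_2)}=1+O(1/n).
\]
\end{itemize}
Dividing all quantities by $B$ gives a market as in the theorem, with $\sigma=1/(520B)$. Rescaling the manipulator's utility to $[0,1]$ changes her gain by a constant factor.

\emph{Equilibrium prices are interior to $\Pi_0$.} Suppose that $p$ is not a positive multiple of $(r,1)$ for any $r\in\Pi_0$. By separation, a dealer can afford a trade on which her bid is positive. By homogeneity her demand $z$ then has $|z|=B$. Let $y=(3,3,1)\cdot z$. We have $y>|z_1|+|z_2|$, so $|z_3|\le4y$ and $y\ge B/5$. Valued at $(3,3,1)$, total demand is thus at least $20nB-5B(2n+1)\ge5nB$. The supply is worth at most $2.8n$, so $p$ is not an equilibrium price.

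Now let $r\in\Pi_0$ and $r_0=(3,3)$. A dealer's demand $z$ has both cost 0 and bid value 0, and hence $(r_0-r)\cdot(z_1,z_2)=|z_1|+|z_2|$. If $r$ is interior to $\Pi_0$, this forces $z=0$. If $r\in\partial\Pi_0$, then $|r_0-r|\ge1$, while $|(\langle n^2r_2\rangle-t_1,-t_2)|<\frac12$. So the inner product of $r_0-r$ with the excess demand for goods 1 and 2 is at least $n-O(1)>0$, and the market does not clear.

\emph{The equilibrium is unique.} Let $r$ be interior to $\Pi_0$. If the manipulator is truthful, good 2 clears exactly when $r_2=\hat r:=(6n+6-2nt_2)/(2n+1)$. Under her false bid it clears exactly when $r_2-\chi(n^2r_2)/n^2=\hat r$, that is, when $n^2r_2=J(n^2\hat r)$. Given $r_2$, the equation for good 1 is linear in $r_1$. In both cases the unique solution satisfies
\[
r_1=3-t_1+\langle n^2r_2\rangle+O(1/n),\qquad r_2=3-t_2+O(1/n),
\]
and it is indeed interior to $\Pi_0$. Good 3 then clears exactly when $1/p_3=2(t_3+r_1t_1+r_2t_2)$.

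\emph{The gain.} Let $x=n^2\hat r$. The false bid lowers $r_1$ by $\langle x\rangle-\langle J(x)\rangle+O(1/n)$. Since $x$ is uniform on an interval whose length tends to infinity, the expected decrease tends to $\frac1{12}$. Under either bid, the manipulator's utility is
\[
\tfrac12\big(3+t_1-\langle n^2r_2\rangle\big)^2+\tfrac12(3+t_2)^2+O(1/n).
\]
So she gains at least $2(\langle x\rangle-\langle J(x)\rangle)-O(1/n)$, which has expectation $\frac16-o(1)$.
\end{proof}

\end{document}
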